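\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\ep}{\varepsilon}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}

\begin{document}

\title{Primitive sets with small gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study gaps in primitive sets, that is, sets of positive integers in which no
element divides another. We construct a primitive set in which the gap after an
element $x$ is $O(\log x\,(\log\log x)^{1+\ep})$; the previous record was
$\exp((\log x)^{1/2+o(1)})$. The set can be chosen to have, up to an error
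$O(x^\ep)$, any of the nearly extremal counting functions that Martin and Pomerance
realized up to a constant factor. We also show that a primitive set can meet every
subinterval of $[1,x]$ of length $C\log x$, and that every primitive set misses some
subinterval of $(x,x^2]$ of length $(1+o(1))\log\log x/\log\log\log x$.
\end{abstract}

\section{Introduction}
\label{intro}

We call a set of positive integers {\em primitive} when none of its elements divides
another. The primes are the most familiar example, but there are much thicker ones.
Besicovitch~\cite{Be} found primitive sets of positive upper density. On the other
hand, Erd\H os~\cite{Er} proved that
\begin{equation}
\label{eq-erdos}
\sum_{s\in\cS\setminus\{1\}}\frac1{s\log s}<\infty
\end{equation}
for every primitive set $\cS$, so that such a set must be thin infinitely often. For
recent progress on this sum, see \cite{Li} and~\cite{ABL}.

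Martin and Pomerance~\cite{MP}, sharpening a result of Ahlswede, Khachatrian, and
S\'ark\"ozy~\cite{AKS}, showed that \eqref{eq-erdos} is essentially the only
obstruction to smooth growth. To state their theorem, write $S(x)$ for the number of
elements of $\cS$ up to $x$, and $\log_\ell$ for the $\ell$-fold iterated logarithm.
Call a positive increasing function $L$ on $[2,\infty)$ {\em admissible} if
$L(2x)\sim L(x)$ as $x\to\infty$ and
\begin{equation}
\label{eq-Lint}
\int_2^\infty\frac{dt}{t\log t\cdot L(t)}<\infty.
\end{equation}
For $x\ge2000$, put
\[
\Delta(x)=\log_2x\cdot\log_3x\cdot L(\log_2x)
\qquad\text{and}\qquad
F(x)=\int_{2000}^x\frac{dt}{\Delta(t)}.
\]
They proved that for each admissible $L$ there is a primitive set with
$S(x)\asymp x/\Delta(x)$, and that \eqref{eq-erdos} makes the
condition~\eqref{eq-Lint} necessary.

Thus the {\em average} gap in a primitive set can be as small as
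$(\log_2x)^{1+o(1)}$. Far less has been known about the {\em largest} gap. For the
primes, Cram\'er's conjecture~\cite{Cr} predicts gaps of order at most $(\log x)^2$,
while the known upper bounds are powers of~$x$. McNew~\cite{McN} showed that other
primitive sets provably do better, by constructing one whose gaps up to $x$ are at most
\[
\exp\Big(\big(\sqrt2+o(1)\big)\sqrt{\log x\log_2x}\Big).
\]
Our principal result replaces this bound by $(\log x)^{1+o(1)}$. At the same time it
turns the order of magnitude in the Martin--Pomerance theorem into an asymptotic
formula with a very small error term.

\begin{theorem}
\label{main}
Let $L$ be admissible and let $0<\ep<1$. Then there is a primitive set
$\cS=\{s_1<s_2<\cdots\}$ such that
\begin{equation}
\label{eq-gap}
s_{n+1}-s_n\ll\Delta(s_n)\log s_n
\end{equation}
for all sufficiently large $n$, and
\begin{equation}
\label{eq-count}
S(x)=F(x)+O(x^\ep)
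\end{equation}
for all sufficiently large $x$. In particular, for every $\delta>0$ there is a
primitive set with
\begin{equation}
\label{eq-logs}
s_{n+1}-s_n\ll\log s_n\cdot\log_2s_n\cdot(\log_3s_n)^{1+\delta}
\end{equation}
for all sufficiently large $n$.
\end{theorem}

The implied constants may depend on $L$ and $\ep$, and \eqref{eq-logs} is the case
$L(x)=(\log x)^\delta$. A random set of density $1/\Delta(x)$ has largest gaps of
order $\Delta(x)\log x$. So \eqref{eq-gap} is the bound that Cram\'er's model suggests
for the thickest primitive sets, and here it holds unconditionally.

Erd\H os asked which sequences $b_1<b_2<\cdots$ admit a primitive sequence with
$s_n\ll b_n$; see~\cite{ESS}. For the smooth sequences defined by $F(b_n)=n$, the
theorem of Martin and Pomerance supplies one. Since $F(x)\sim x/\Delta(x)$, their
theorem is contained in \eqref{eq-count}, which gives the much closer approximation
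$s_n=b_n+O(b_n^{2\ep})$.

If the set is allowed to depend on $x$, the factor $\Delta$ can be dropped
from~\eqref{eq-gap}.

\begin{theorem}
\label{finite}
There is an absolute constant $C$ such that, for every $x\ge2$, some primitive set
meets every subinterval of $[1,x]$ of length $C\log x$.
\end{theorem}

In other words, a primitive set can have {\em all} of its gaps up to $x$ bounded by a
constant times the {\em average} gap between primes. The primes themselves are known
not to have this property~\cite{FGKMT}.

It is natural to ask whether primitivity ever forces the largest gap to be much
greater than the best possible average gap. On the interval $(x,x^2]$, Behrend's
inequality~\cite{Beh} shows that a primitive set has gaps $\gg\sqrt{\log_2x}$. As a
statement about average gaps this is sharp, by the Sathe--Selberg estimate
\cite[Theorem~7.19]{MV} for the integers with exactly $\lfloor\log_2x\rfloor$ prime
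factors. We show that the largest gap must be nearly the square of this size.

\begin{theorem}
\label{lower}
Let $H\ge2$ be an integer, and suppose that $\log x\ge(H+1)^{H+6}$. Then every
primitive set misses some $H$ consecutive integers in $(x,x^2]$. In particular, every
primitive set misses a subinterval of $(x,x^2]$ of length
$(1+o(1))\log_2x/\log_3x$ as $x\to\infty$.
\end{theorem}

The main obstacle to Theorems~\ref{main} and~\ref{finite} is that we know very little
about the factorizations of the integers in an arbitrary interval of logarithmic
length. The argument of Section~\ref{random} needs almost no such information. We mark
some prime powers at random, so that many integers in every short interval are
divisible by exactly one marked prime power, and then we select integers greedily
according to a random ordering of the marks.

Several ingredients have precedents. Attaching random data to primes, and exploiting
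its independence within a short interval, is McNew's idea~\cite{McN}. Our use of the
von Mangoldt function as a probability weight is suggested by~\cite{ABL}. The analysis
of a random greedy algorithm through chains of forced choices follows
Pluh\'ar~\cite{Pl} and Cherkashin and Kozik~\cite{CK}. The device in
Section~\ref{sequence} of separating the layers of a set by a sparse sequence of
primes is taken from~\cite{MP}.

We have not determined the true size of the gaps. By \eqref{eq-erdos}, no infinite
primitive set has $s_{n+1}-s_n\ll\log_2s_n\cdot\log_3s_n$, and we know of no
substantially stronger restriction. So a factor of about $\log x$ separates the upper
and lower bounds, and the following problem remains: is there a primitive set whose
gaps are bounded by a power of $\log_2x$?

\section{Constructing primitive sets from random prime powers}
\label{random}

Throughout this section $x$ exceeds a suitable absolute constant, and $H$ is a
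positive integer with
\[
H\le(\log x)^{3/2}.
\]
We are given disjoint intervals $I_1,\dots,I_N$, listed from left to right, each
consisting of $H$ consecutive integers in $(x,x^2]$. We are also given subsets
\[
\cB_i\subset I_i\qquad\text{with}\qquad\#\cB_i\ge400\log x.
\]
Our aim is to choose one element from each $\cB_i$ so as to obtain a primitive set
(Proposition~\ref{transversal} below). The letter $q$ always denotes a prime power.
Note that if $q>H$, then $q$ divides at most one element of each $I_i$.

\begin{lemma}
\label{marks}
There is a set $\cQ$ of prime powers exceeding $H$ such that each $\cB_i$ has at least
$17\log x$ elements that are divisible by exactly one member of $\cQ$.
\end{lemma}

\begin{proof}
By Mertens' estimate, for each $i$ we have
\[
\sum_{n\in I_i}\sum_{\substack{q\mid n\\q\le H}}\Lambda(q)
\le2H\sum_{q\le H}\frac{\Lambda(q)}q\ll H\log H.
\]
The inner sum on the left therefore exceeds $\frac12\log x$ for only
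$O(H\log H/\log x)=o(\log x)$ elements of $I_i$. Since
$\sum_{q\mid n}\Lambda(q)=\log n$, at least $340\log x$ elements $n$ of $\cB_i$ satisfy
\begin{equation}
\label{eq-weight}
\tfrac12\log x\le\sum_{\substack{q\mid n\\q>H}}\Lambda(q)\le2\log x.
\end{equation}

Place each prime power $q\in(H,x^2]$ in $\cQ$, independently, with probability
$\pi_q=\Lambda(q)/(4\log x)$. If $n$ satisfies \eqref{eq-weight}, then the sum
$\lambda$ of the $\pi_q$ over $q\mid n$, $q>H$ lies in $[\frac18,\frac12]$. The
probability that exactly one member of $\cQ$ divides $n$ is
\[
\sum_{\substack{q\mid n\\q>H}}\pi_q
\prod_{\substack{q'\mid n,\ q'>H\\q'\ne q}}(1-\pi_{q'})
\ge\lambda(1-\lambda)>\frac1{10}.
\]
For distinct $n\in\cB_i$ these events involve disjoint sets of prime powers, and so
they are independent. The number $X_i$ of them that occur has mean
$\mu_i\ge34\log x$, and Chernoff's inequality \cite[Theorem~A.1.13]{AS} gives
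\[
\Pr(X_i<17\log x)\le\Pr(X_i<\mu_i/2)\le e^{-\mu_i/8}\le x^{-4}.
\]
As $N\le x^2$, with positive probability $X_i\ge17\log x$ for every $i$.
\end{proof}

Fix such a set $\cQ$, and put $K=\lceil16\log x\rceil$. In each $\cB_i$ choose a set
$\cT_i$ of exactly $K$ elements that are divisible by exactly one member of $\cQ$. We
call the sets $\cT_i$ {\em blocks}, and we write $\cT$ for their union. For $n\in\cT$,
let $q(n)$ be the member of $\cQ$ that divides $n$. We need only two properties of this
map:
\begin{enumerate}
\item[(a)] it is injective on each block;
\item[(b)] if $m,n\in\cT$ and $m\mid n$, then $q(m)=q(n)$.
\end{enumerate}

By a {\em ladder} of length $r\ge1$ we mean a sequence
\[
n_0,\ m_1,\ n_1,\ m_2,\ \dots,\ n_{r-1},\ m_r
\]
of elements of $\cT$ such that $m_t$ is a proper divisor of $n_{t-1}$ for
$1\le t\le r$, the numbers $m_t$ and $n_t$ lie in the same block for $1\le t<r$, and
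$q(m_1),\dots,q(m_r)$ are distinct.

\begin{lemma}
\label{ladders}
There are at most $x^5(K/4)^r$ ladders of length $r$.
\end{lemma}

\begin{proof}
Put $d_t=n_{t-1}/m_t\ge2$. Reading a ladder from right to left, we see that it is
determined by $m_r$, the integers $d_1,\dots,d_r$, and the positions of
$m_1,\dots,m_{r-1}$ within their blocks. There are at most $x^2$ choices for $m_r$ and
at most $K^r$ choices for the positions.

Let $\theta=1-H/x$. For $1\le t<r$ we have $m_t\ge n_t-H\ge\theta n_t$, and so
\[
x^2\ge n_0\ge\theta^{r-1}d_1\cdots d_rm_r\ge x\prod_{t=1}^r(\theta d_t).
\]
The number of possible tuples $(d_1,\dots,d_r)$ is therefore at most
\[
\sum_{d_1,\dots,d_r\ge2}\ \frac{x^3}{\prod_{t}(\theta d_t)^3}
=x^3\left(\frac{\zeta(3)-1}{\theta^3}\right)^r\le\frac{x^3}{4^r},
\]
since $\zeta(3)<1.21$ and $x$ is large.
\end{proof}

\begin{prop}
\label{transversal}
There is a primitive set consisting of exactly one element from each of the sets
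$\cB_1,\dots,\cB_N$.
\end{prop}

\begin{proof}
Let $U_q$, for $q\in\cQ$, be independent random variables, uniformly distributed on
$(0,1)$. Almost surely they are distinct. Define the {\em rank} of $n\in\cT$ to be
$U_{q(n)}$. We go through the blocks $\cT_1,\cT_2,\dots$ in order. From each block we
select the element of least rank among those not divisible by any previously selected
number; if there is no such element, the process {\em stalls}. The selected numbers
increase, so they form a primitive set. It suffices to show that the probability of
stalling is less than~$1$.

Given a ladder of length $r$, let $V_0$ be the block containing $n_0$. For
$1\le t\le r$, let $V_t$ be the block containing $m_t$, and let $u_t$ be the rank of
$m_t$. Also put $u_0=1$ and $u_{r+1}=0$. Call the ladder {\em bad} if
$u_1>\dots>u_r$ and
\begin{equation}
\label{eq-bad}
\text{no element of $V_t$ has its rank in $(u_{t+1},u_t)$, for $0\le t\le r$.}
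\end{equation}

We claim that if the process stalls, then some ladder is bad. Suppose that it stalls at
the block $V_0$, and let $n_0$ be the element of $V_0$ of greatest rank. Then $n_0$ is
divisible by a number $m_1$ selected from an earlier block $V_1$. Now suppose that we
have reached a number $m_t$ selected from a block $V_t$. If $m_t$ has the least rank in
$V_t$, we stop and put $r=t$. Otherwise, let $n_t$ be the element of $V_t$ whose rank
comes immediately below that of $m_t$. Since $n_t$ was passed over in favor of $m_t$,
it is divisible by a number $m_{t+1}$ selected from an earlier block $V_{t+1}$. The
blocks keep moving to the left, so this procedure terminates. By~(b), the rank of
$n_{t-1}$ equals the rank $u_t$ of $m_t$. Hence $u_1>\dots>u_r$, the prime powers
$q(m_t)$ are distinct, and \eqref{eq-bad} holds by our choice of the $n_t$ and of $r$.
This proves the claim.

Next we bound the probability that a fixed ladder of length $r$ is bad. The variables
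$u_1,\dots,u_r$ are independent, so they are in decreasing order with probability
$1/r!$. Condition on their values, assuming that they decrease. For each
$q\in\cQ\setminus\{q(m_1),\dots,q(m_r)\}$, condition \eqref{eq-bad} requires $U_q$ to
avoid the intervals $(u_{t+1},u_t)$ for those $t$ with $q\in q(V_t)$. These intervals
are disjoint. If $\ell_q$ is their total length, then $U_q$ avoids them with
probability $1-\ell_q\le e^{-\ell_q}$, independently for different $q$. By~(a), each
set $q(V_t)$ contains at least $K-r$ of the prime powers under consideration, and so
\[
\sum_q\ell_q\ge(K-r)\sum_{t=0}^r(u_t-u_{t+1})=K-r.
\]
Thus the ladder is bad with probability at most $e^{r-K}/r!$.

By Lemma~\ref{ladders}, the probability that the process stalls is at most
\[
x^5e^{-K}\sum_{r\ge1}\frac{(eK/4)^r}{r!}
<x^5e^{-(1-e/4)K}\le x^{5-(16-4e)}<1,
\]
because $16-4e>5$.
\end{proof}

\section{Two constructions from a sequence of primes}
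\label{sequence}

In this section we build two infinite primitive sets, the first with small gaps and the
second with many elements in every interval $(x,x+x^\ep]$. In both, the $k$th layer
consists of multiples of the $k$th term of a sparse sequence of primes, and it avoids
the multiples of the earlier terms.

Taking the layers to be dyadic intervals, and making no random choices at all, already
leads to gaps of size $(\log x)^{2+o(1)}$. Proposition~\ref{transversal} allows us to
use the far longer layers $(x_k,x_{k+1}]$, where
\[
x_k=\exp(2^k),\qquad x_{k+1}=x_k^2.
\]

\begin{prop}
\label{gap prop}
For every $A\ge1$ there is an integer $k_0\ge3$ with the following property. Let
$r_1,r_2,\dots$ be distinct primes, not necessarily increasing, with
$\sum_k1/r_k<\frac12$ and $r_k\le Ak^2$, and put $H_k=1000\cdot2^kr_k$. Then there is
an infinite primitive set $\cG$ of integers exceeding $x_{k_0}$ and coprime to $r_1r_2$
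such that:
\begin{enumerate}
\item[(i)] the least element of $\cG$ is at most $x_{k_0}+H_{k_0}$;
\item[(ii)] if $g<g'$ are consecutive elements of $\cG$ and $x_k<g\le x_{k+1}$, then
$g'-g\le2H_k+H_{k+1}$;
\item[(iii)] for $t\ge2$ and $h>0$, the interval $(t,t+h]$ contains at most
$2+h/\log t$ elements of $\cG$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose $k_0\ge3$ so large that, for $k\ge k_0$, the results of Section~\ref{random}
apply with $x=x_k$, and $1000Ak^2\le2^{k/2}$. Then $H_k\le(\log x_k)^{3/2}$.

Fix $k\ge k_0$. Working from the left, cut the integers in $(x_k,x_{k+1}]$ into
intervals of $H_k$ consecutive integers, leaving fewer than $H_k$ over at the end. For
each such interval $I$, let
\[
\cB=\{n\in I\colon r_k\mid n,\ (n,r_1\cdots r_{k-1})=1\}.
\]
The multiples of $r_k$ in $I$ are the numbers $r_km$, where $m$ runs over
$M=1000\cdot2^k$ consecutive integers. For $i<k$, at most $M/r_i+1$ of them are
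divisible by $r_i$. Hence
\[
\#\cB\ge M/2-k\ge400\cdot2^k=400\log x_k.
\]
Proposition~\ref{transversal} gives a primitive set $\cG_k$ consisting of one element
from each of these sets $\cB$. Let $\cG=\bigcup_{k\ge k_0}\cG_k$.

If $m\in\cG_j$ and $n\in\cG_k$ with $j<k$, then $m<n$, and $r_j$ divides $m$ but not
$n$. So $\cG$ is primitive. Its elements are coprime to $r_1r_2$ because $k_0\ge3$.
Assertions (i) and (ii) hold because $\cG$ meets each of the intervals $I$. Finally,
$\cG$ has only one element in each interval $I$ and no others, and any $I$ that meets
$(t,t+h]$ has length $H_k\ge\log x_{k+1}\ge\log t$. This gives~(iii).
\end{proof}

For the second construction we use the following consequence of the fundamental lemma
of the sieve; see \cite[Theorem~2.5]{HR}.

\begin{lemma}
\label{sieve}
There is an absolute constant $w\ge1$ such that, for $y\ge2$ and $h\ge y^w$, every
interval of length $h$ contains $\gg h/\log y$ integers with no prime factor up to
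$y$. The implied constant is absolute.
\end{lemma}

Let $\Omega(n)$ denote the number of prime factors of $n$, and $\Omega(n,y)$ the number
of them that do not exceed $y$, both counted with multiplicity. The layers in~\cite{MP}
are the level sets of $\Omega(n)$. We replace $\Omega(n)$ by a function that depends
only on the size of $n$ and its small prime factors, so that Lemma~\ref{sieve} can take
the place of the Sathe--Selberg estimate.

\begin{prop}
\label{dense prop}
For every $0<\ep<1$ there is a constant $M>0$ with the following property. Let
$p_1<p_2<\cdots$ be primes with $\sum_k1/p_k<\frac12$ and $p_k\ll k^2$. Then there is a
primitive set $\cD$ of integers coprime to $p_1p_2$ whose counting function satisfies
\[
D(x+x^\ep)-D(x)\gg\frac{x^\ep}{p_{\lfloor M\log_2x\rfloor}}
\]
for all sufficiently large $x$, with an absolute implied constant.
\end{prop}

\begin{proof}
Put $\eta=\ep/(w+3)$ and $M=6+2/\eta$. Define
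\[
z_j=\exp\big((1+\eta)^j\big),\qquad y_j=z_{j+1}/z_j=z_j^\eta,
\]
and for $j\ge3$ and $z_j<n\le z_{j+1}$ set
\[
f(n)=j+\Omega(n,y_j).
\]
If $m>z_3$ is a proper divisor of $n$, then $f(m)<f(n)$. This is clear when $m$ lies in
an earlier interval $(z_i,z_{i+1}]$, since $y_i<y_j$. When $m$ lies in the same
interval as $n$, we have $1<n/m<y_j$, and so $\Omega(m,y_j)<\Omega(n,y_j)$. Now let
\[
\cD=\{n>z_3\colon p_{f(n)}\mid n,\ (n,p_1\cdots p_{f(n)-1})=1\}.
\]
If $m,n\in\cD$ and $f(m)<f(n)$, then $p_{f(m)}$ divides $m$ but not $n$. Thus $\cD$ is
primitive. Since $f\ge3$, its elements are coprime to $p_1p_2$.

Let $x$ be large. At most one of the points $z_j$ lies in $(x,x+x^\ep]$, so this
interval has a subinterval $I$ of length $x^\ep/2$ contained in a single
$(z_j,z_{j+1}]$. Write $y=y_j$. From $z_j\le2x$ and $z_{j+1}>x$ we get
\[
x^{\eta/2}\le y\le(2x)^\eta,\qquad j\le\frac2\eta\log_2(2x).
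\]

Let $\cA$ be the set of positive integers $a\le y$ that are divisible by none of the
$p_i$ and satisfy $\Omega(a)\le5\log_2y$. Put $R=\sum_{a\le y}1/a$. The multiples of
any $d$ contribute at most $R/d$ to this sum. So the integers divisible by some $p_i$
contribute at most $R/2$. Also, summing over prime powers $q$, we have
\[
\sum_{a\le y}\frac{\Omega(a)}a\le R\sum_{q\le y}\frac1q=R\big(\log_2y+O(1)\big),
\]
so that the integers with $\Omega(a)>5\log_2y$ contribute at most $R/4$. Therefore
\begin{equation}
\label{eq-Asum}
\sum_{a\in\cA}\frac1a\ge\frac R4\ge\frac14\log y.
\end{equation}

Given $a\in\cA$, put $k=j+1+\Omega(a)$. Then $k\le M\log_2x$, and so
\[
p_k\le P:=p_{\lfloor M\log_2x\rfloor}\le y.
\]
Suppose that $b$ has no prime factor up to $y$ and that $n=p_kab$ lies in $I$. Then
$f(n)=j+1+\Omega(a)=k$. None of $p_1,\dots,p_{k-1}$ divides $a$ or $b$, and hence
$n\in\cD$. Moreover $n$ determines $k$ and $b$, and therefore also $a$.

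For a given $a$, the number $b$ ranges over an interval of length
\[
\frac{x^\ep}{2p_ka}\ge\frac{x^\ep}{2y^2}\ge y^w,
\]
by our choice of $\eta$. Lemma~\ref{sieve} and \eqref{eq-Asum} now give
\[
\#(\cD\cap I)\gg\sum_{a\in\cA}\frac{x^\ep}{Pa\log y}\gg\frac{x^\ep}P.
\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}

We first record some properties of an admissible function $L$. By monotonicity,
$L(ax)\sim L(x)$ for each fixed $a>0$. It is shown in \cite[Section~3]{MP} that
$L(x)\ll_\delta x^\delta$ for every $\delta>0$. Consequently $\Delta$ is increasing,
$\Delta(x^2)\sim\Delta(x)$, and $\Delta(x)=o(\log x)$.

\begin{lemma}
\label{primes}
Let $L$ be admissible and let $c>0$. Then there are primes $p_1<p_2<\cdots$ with
$p_1=5$, $p_2=7$, $\sum_k1/p_k<\frac12$, and $p_k\sim ck\log k\cdot L(k)$ as
$k\to\infty$.
\end{lemma}

\begin{proof}
Martin and Pomerance \cite[Section~3]{MP} prove that for any admissible function $L$
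there is an increasing sequence of primes, with convergent reciprocal sum, whose $k$th
term is asymptotic to $k\log k\cdot L(k)$. Apply this to $cL$. Delete initial terms
until the reciprocal sum is less than $\frac17$, and then insert $5$ and $7$ at the
beginning. The new reciprocal sum is less than $\frac15+\frac27<\frac12$, and a bounded
shift of the index does not affect the asymptotic formula.
\end{proof}

\noindent{\it Proof of Theorem \ref{main}}.
Let $M$ be the constant that Proposition~\ref{dense prop} associates with $\ep$, and
let $p_k$ be the primes of Lemma~\ref{primes}. Then $p_k\ll k^2$ and
\[
p_{\lfloor M\log_2x\rfloor}\sim cM\Delta(x).
\]
Neither $M$ nor the implied constant in Proposition~\ref{dense prop} depends on $c$. We
may therefore fix $c$ so small that the resulting set $\cD$ satisfies
\begin{equation}
\label{eq-D}
D(x+x^\ep)-D(x)\ge\frac{60x^\ep}{\Delta(x)}
\end{equation}
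for all large $x$.

Let $\cG$ be the set given by Proposition~\ref{gap prop} with $r_k=p_k$. If
$x_k<g\le x_{k+1}$, then $2^k<\log g$ and $k\asymp\log_2g$, so that
$p_{k+1}\ll\Delta(g)$. By (ii), consecutive elements $g<g'$ of $\cG$ satisfy
\begin{equation}
\label{eq-G}
g'-g\ll\Delta(g)\log g.
\end{equation}
Both $\cG$ and $\cD$ are primitive and consist of integers coprime to $35$. Hence the
dilates $5\cG$ and $7\cD$ are disjoint, and their union is primitive. The set $\cS$
will consist of all of $5\cG$ and part of $7\cD$. It is then primitive, and
\eqref{eq-gap} follows from~\eqref{eq-G}.

Choose a large number $t_1$, define $t_{i+1}=t_i+7t_i^\ep$, and put
\[
N_i=\lfloor F(t_{i+1})\rfloor-\lfloor F(t_i)\rfloor-\#\big(5\cG\cap(t_i,t_{i+1}]\big).
\]
By (iii), the last term is $O(t_i^\ep/\log t_i)=o(t_i^\ep/\Delta(t_i))$. Thus
$N_i\sim7t_i^\ep/\Delta(t_i)$, and if $t_1$ is large enough then
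$0\le N_i\le8t_i^\ep/\Delta(t_i)$ for every $i$. On the other hand, \eqref{eq-D} with
$x=t_i/7$ shows that
\[
\#\big(7\cD\cap(t_i,t_{i+1}]\big)\ge\frac{60(t_i/7)^\ep}{\Delta(t_i/7)}
\ge\frac{8t_i^\ep}{\Delta(t_i)}.
\]
So we can form $\cS$ by adjoining to $5\cG$ exactly $N_i$ elements of
$7\cD\cap(t_i,t_{i+1}]$ for each $i$. Summing over these intervals, we find that
$S(t_i)=F(t_i)+O(1)$. Both $S$ and $F$ change by $O(t_i^\ep)$ on $[t_i,t_{i+1}]$, and
\eqref{eq-count} follows. \hfill$\Box$

\section{Proof of Theorem \ref{finite}}

We rearrange the primes so that the smallest ones serve the layers closest to $x$. Fix
once and for all the sequence $p_k$ given by Lemma~\ref{primes} with $L(t)=\log t$ and
$c=1$. There is an absolute constant $A$ such that $p_{2k}\le Ak^2$ for all $k$. Let
$J$ be the least positive integer with $x\le x_J$, so that $2^J\ll\log x$, and define
\[
r_k=\begin{cases}
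p_{2(J-k)+1},&\text{if }J/2<k\le J,\\
p_{2k},&\text{otherwise}.
\end{cases}
\]
These primes are distinct, their reciprocal sum is less than $\frac12$, and
$r_k\le p_{2k}\le Ak^2$. Let $\cG$ be the primitive set provided by
Proposition~\ref{gap prop}. Since $k_0$ depends only on $A$, part (i) shows that the
least element of $\cG$ is bounded by an absolute constant.

For $k\le J/2$ we have $H_k\ll2^kk^2\ll2^J$, and for $J/2<k\le J$ we have
\[
H_k\ll2^J\cdot\frac{(J-k+1)^2}{2^{J-k}}\ll2^J.
\]
Any element $g\le x$ of $\cG$ lies in some $(x_k,x_{k+1}]$ with $k+1\le J$. By (ii),
the next element of $\cG$ is $g+O(2^J)=g+O(\log x)$. All of the implied constants are
absolute, and so $\cG$ meets every subinterval of $[1,x]$ of length $C\log x$ for a
suitable absolute constant $C$. \hfill$\Box$

\section{Proof of Theorem \ref{lower}}

We begin with $H+1$ intervals of length $H$ whose union splits into only $H$
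divisibility chains. No primitive set can meet all of them. They are spread over far
too wide a range, however, so we then move many translates of them into $(x,x^2]$ in a
way that preserves nearly all of the chains.

Put $T=H+1$ and $E=T^3$. Define integers $b_1,\dots,b_T$ by
\[
b_1=0,\qquad b_{t+1}=b_t+\prod_{i=1}^H(b_t+i).
\]
Then for $1\le i\le H$,
\begin{equation}
\label{eq-chain}
b_t+i\ \text{ is a proper divisor of }\ b_{t'}+i\ \text{ whenever }\ t<t'.
\end{equation}
For each array $\mathbf e=(e_{t,i})$ of integers in $\{0,1,\dots,E\}$, indexed by
$1\le t\le T$ and $1\le i\le H$, let
\[
\alpha(\mathbf e)=\lceil x\rceil\prod_{t=1}^T\prod_{i=1}^H(b_t+i)^{e_{t,i}}.
\]

\begin{lemma}
\label{size}
All of the numbers $\alpha(\mathbf e)+b_t+i$ lie in $(x,x^2]$.
\end{lemma}

\begin{proof}
They clearly exceed $x$. Since
\[
b_{t+1}+H\le(b_t+H)+(b_t+H)^H\le(b_t+H)^T,
\]
each $b_t+i$ is at most $B:=H^{T^H}$. So $\alpha(\mathbf e)+b_t+i\le4xB^{THE}$. Finally,
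\[
\log\big(4B^{THE}\big)\le\log4+T^{H+5}\log H\le T^{H+6}\le\log x.
\qedhere
\]
\end{proof}

Suppose, contrary to the theorem, that a primitive set $\cS$ contains one of every $H$
consecutive integers in $(x,x^2]$. Consider the pairs $(t,\mathbf e)$ in which
$1\le t\le T$ and every entry of $\mathbf e$ is positive; there are $TE^{TH}$ of them.
For each such pair, Lemma~\ref{size} allows us to choose $i\in\{1,\dots,H\}$ with
$\alpha(\mathbf e)+b_t+i\in\cS$. Let $\mathbf f$ be the array obtained from $\mathbf e$
by lowering the entry $e_{t,i}$ by~$1$. Then
\[
(b_t+i)\big(\alpha(\mathbf f)+1\big)=\alpha(\mathbf e)+b_t+i\in\cS.
\]
By \eqref{eq-chain} and the primitivity of $\cS$, for a given pair $(i,\mathbf f)$ the
left side lies in $\cS$ for at most one value of $t$. So $(i,\mathbf f)$ determines
$t$, and then it determines $\mathbf e$. The map $(t,\mathbf e)\mapsto(i,\mathbf f)$ is
therefore injective, which gives $TE^{TH}\le H(E+1)^{TH}$. But then
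\[
1+\frac1H\le\left(1+\frac1E\right)^{TH}<e^{TH/E}<e^{1/(H+1)}<1+\frac1H,
\]
a contradiction. This proves the first assertion of Theorem~\ref{lower}. The second
follows because the largest integer $H$ with $(H+1)^{H+6}\le\log x$ is asymptotic to
$\log_2x/\log_3x$. \hfill$\Box$

\end{document}
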